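# The sharp derivative loss in Strichartz estimates for Maxwell's equations in uniaxial media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to the endpoint, the derivative loss in the $L^p_tL^q_x$ Strichartz estimates for Maxwell's equations in three-dimensional uniaxial (partially anisotropic) media. For $C^s$ coefficients, $s\ge1$, and $\frac1p+\frac1q=\frac12$, the loss is $\frac1{(2s+1)p}$. The lossless estimates fail even for a static $C_c^\infty$ perturbation of a homogeneous crystal. This answers a question of Schippa and Schnaubelt in the negative. For coefficients with one derivative in $L^1_tL^\infty_x$ the loss is $\frac1{3p}$. The optic axis may vary and the anisotropy may vanish. As a consequence, the full Maxwell–Kerr system is locally well-posed in $H^s(\mathbb R^3)$ for $s>13/6$.

## 1. Introduction

For $u=(D,B)$ on $[0,T]\times\mathbb R^3$ put
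$$Pu=\big(\partial_tD-\nabla\times(\mu^{-1}B),\ \partial_tB+\nabla\times(\varepsilon^{-1}D)\big),\qquad \operatorname{div}u=(\nabla\cdot D,\nabla\cdot B).$$
We consider uniaxial media,
$$\varepsilon^{-1}=b\,\mu^{-1}+\kappa\,n\otimes n .$$
Here $\mu$ is a real symmetric matrix, $b,\kappa\in\mathbb R$ and $n\in\mathbb R^3$. Let $\mathcal U$ be the open set of those $c=(\mu,b,\kappa,n)$ for which $\mu$, $b$ and $\varepsilon^{-1}$ are positive. The coefficient $c=c(t,x)$ always takes values in a compact subset of $\mathcal U$. The vector $n$ may vanish and $\kappa$ may change sign.

Call $(p,q)$ *admissible* if $2<p<\infty$ and $\frac1p+\frac1q\le\frac12$, and *sharp* if equality holds. Put $\rho=3(\frac12-\frac1q)-\frac1p$, so that $\rho=2/p$ for sharp pairs. The Strichartz estimate *with loss $\gamma$* is
$$\|\langle\nabla\rangle^{-\rho-\gamma}u\|_{L^p([0,1];L^q)}\lesssim\|u(0)\|_{L^2}\qquad\text{whenever }Pu=0,\ \operatorname{div}u=0. \tag{1.1}$$
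Below, $\partial=\partial_{t,x}$, and $\gamma+$ means any number larger than $\gamma$.

### Previous results

With constant coefficients, uniaxial media disperse like the scalar wave equation (Liess [L], Lucente–Ziliotti [LZ]). For scalar wave equations, Tataru [T1, T2] proved lossless estimates for $C^2$ coefficients, and the loss $\frac{2-s}{(2+s)p}$ for $C^s$ coefficients with $s<2$. This is sharp by Smith–Tataru [ST].

The best results I know for variable uniaxial media are due to Schippa [S]. He recovers the scalar estimates in isotropic media. For $\mu=I$ and $\varepsilon=\operatorname{diag}(\varepsilon_1,\varepsilon_2,\varepsilon_2)$ he proves:

* loss $\frac1{3p}+$ if $\partial\varepsilon\in L^\infty L^\infty$, with charges measured in $H^{-2/3}$ [S, Theorem 1.5];
* loss $\frac1{2p}+$ if $\partial\varepsilon\in L^2L^\infty$, with charges measured in $H^{-3/4}$ [S, Theorem 1.5];
* no loss if $\varepsilon\in C^2$ depends only on $(t,x_1)$ [S, Theorem 1.6].

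Schippa and Schnaubelt [SS, §1] state as an open question whether the wave estimates hold for general $C^2$ partially anisotropic media.

For nonlinear laws, [S] proves local well-posedness in $H^s$ for $s>9/4$ when $\varepsilon^{-1}=\operatorname{diag}(\psi(D_1^2),1,1)$, and for $s>13/6$ for a simplified isotropic version of the Kerr system. An early preprint version announced results for the Kerr nonlinearity, but the final version contains no theorem for the full Kerr system. For that system the energy method requires $s>5/2$.

### New results

The space $C^s$ consists of functions with bounded derivatives up to order $\lceil s\rceil-1$, the highest of which are uniformly Hölder continuous with exponent $s+1-\lceil s\rceil$.

**Theorem 1.** *Let $0<T\le1$. On $[0,T]\times\mathbb R^3$ assume either*

* **(A)** *$\partial c\in L^1L^\infty$, and set $\sigma=\frac13$; or*
* **(B)** *$c\in C^s$ for some $s\ge1$, and set $\sigma=\frac1{2s+1}$.*

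*Let $(p,q)$ be admissible, $\gamma\ge\sigma/p$ and $\delta>0$. Then, for $u\in C([0,T];L^2)$,*
$$\|\langle\nabla\rangle^{-\rho-\gamma-\delta}u\|_{L^pL^q}\lesssim\|u(0)\|_{L^2}+\|Pu\|_{L^1L^2}+\|\operatorname{div}u\|_{L^pH^{-1+\frac1p-\gamma}}.$$
*The constant depends only on the exponents, a compact subset of $\mathcal U$ containing the range of $c$, and a bound for the norm in (A) or (B).*

Case (A), with $\gamma=\frac1{3p}$ and $\gamma=\frac1{2p}$, contains both parts of [S, Theorem 1.5], including the charge terms.

**Theorem 2.** *Fix a constant $\kappa>-1$, $\kappa\neq0$, and consider the static media*
$$\mu=I,\qquad\varepsilon^{-1}=\operatorname{diag}\big(1+\kappa+\beta(x),\,1+\beta(x),\,1+\beta(x)\big).$$

*(a) For each $s\ge1$ there is a compactly supported $\beta\in C^s(\mathbb R^3)$, of arbitrarily small norm, such that (1.1) fails for every sharp pair and every $0\le\gamma<\frac1{(2s+1)p}$.*

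*(b) There is $\beta\in C_c^\infty(\mathbb R^3)$ such that (1.1) with $\gamma=0$ fails for every sharp pair.*

The comparison is as follows. Each entry in the last column is optimal on the sharp line, up to the endpoint.

| Coefficients | Loss from [S] | Loss here |
|---|---|---|
| $\partial c\in L^2L^\infty$ | $\frac1{2p}+$ | $\frac1{3p}+$, already for $\partial c\in L^1L^\infty$ |
| $C^2$ | $\frac1{3p}+$ | $\frac1{5p}+$ |
| $C^s$, $s>1$ | $\frac1{3p}+$ | $\frac1{(2s+1)p}+$ |
| $C_b^\infty$ | $\frac1{3p}+$ | $0+$, and $0$ is false |

**Theorem 3.** *Let $\mathcal E:\mathbb R^3\to\mathbb R^3$ be smooth. Suppose that $\mathcal E'(D)=b(D)I+\kappa(D)\,n(D)\otimes n(D)$ is positive definite, with $b,\kappa,n$ smooth. Let $s>13/6$. For real $u_0\in H^s$ with $\operatorname{div}u_0=0$, the system*
$$\partial_tD=\nabla\times B,\qquad\partial_tB=-\nabla\times\mathcal E(D),\qquad u(0)=u_0$$
*has a unique solution $u\in C([0,T];H^s)$ with $\nabla u\in L^2L^\infty$. The time $T>0$ is uniform on bounded sets of data, and $u$ depends continuously on $u_0$ in $C([0,T];H^s)$.*

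The Kerr law $D=(1+|E|^2)E$ is covered. Its inverse has the form $\mathcal E(D)=\psi(|D|^2)D$, and $\mathcal E'=\psi I+2\psi'D\otimes D$ is the inverse of $(1+|E|^2)I+2E\otimes E$. The anisotropic model of [S] is also covered.

I do not claim the endpoint $\delta=0$, sharpness for non-sharp pairs, or optimality of $13/6$.

### Method

The two light cones touch along the optic axis, where the polarization projections are singular. Regularizing these projections leaves a large term that couples the two polarizations. The main new step in Theorem 1 is a local smoothing estimate for this term (Lemma 8). It needs no assumption on the order of contact between rays and the axis. For Theorem 2 we choose a periodic perturbation whose repeated polarization exchanges cancel diffraction to arbitrarily high order.

Localization to frequency-dependent time intervals comes from [BC, T1, T2]. Combining local smoothing with the Christ–Kiselev lemma is a known device; see [StT] for the use of local smoothing in proving Strichartz estimates. Lemma 9 uses standard ideas of control theory on Lie groups [JS], and the observation from ensemble control [LK] that Lie brackets generate polynomials in a parameter.

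## 2. Reduction of Theorem 1 to an estimate at unit scale

Write $P=\partial_t+\partial_j(A^j\,\cdot)$ and $\mathcal N(u)=\|u(0)\|_2+\|Pu\|_{L^1L^2}$. Suppose that $\partial c\in L^1L^\infty$. The energy $\langle\varepsilon^{-1}D,D\rangle+\langle\mu^{-1}B,B\rangle$ gives $\|u\|_{L^\infty L^2}\lesssim\mathcal N(u)$. For $\chi\in C_c^\infty$, Schur's test bounds the commutator $[P,\chi(-i\nabla/\lambda)]$ on $L^2$ by $C\|\nabla c(t)\|_\infty$. Hence
$$\|v\|_{L^\infty L^2}+\|Pv\|_{L^1L^2}\lesssim\mathcal N(u),\qquad v=\chi(-i\nabla/\lambda)u. \tag{2.1}$$

**Proposition 4.** *Let $\lambda\ge1$ and $c=c^0+c^1$ on $[0,1]\times\mathbb R^3$, where*
$$|\partial^\alpha c^0|\le C_\alpha\quad\text{for all }\alpha,\qquad\|c^1\|_{L^\infty}+\|\partial c^1\|_{L^1L^\infty}\le C\lambda^{-1/2}.$$
*Let $(p,q)$ be sharp, $\chi_0\in C_c^\infty(\mathbb R^3\setminus0)$ and $0<\eta<\frac1{10}$. For every $u$ with $\mathcal N(u)<\infty$ there is a function $g(t)$ such that*
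$$\|\chi_0(-i\nabla/\lambda)u(t)\|_q\lesssim g(t)+\lambda^{\frac3p-1}\|\operatorname{div}u(t)\|_2,\qquad\|g\|_{L^p}\lesssim\lambda^{\frac2p+3\eta}\mathcal N(u).$$

**Proof of Theorem 1 from Proposition 4.** Let $S_\lambda$, $\lambda=1,2,4,\dots$, be an inhomogeneous Littlewood–Paley decomposition in $x$, and put $v=S_\lambda u$.

Divide $[0,T]$ into $O(\lambda^\sigma)$ intervals $I$ with $|I|\le\lambda^{-\sigma}$. In case (A) require also $\|\partial c\|_{L^1(I;L^\infty)}\le\lambda^{-1/3}$. We claim that, for sharp pairs,
$$\|v\|_{L^p(I;L^q)}\lesssim\lambda^{\frac2p+3\eta}\big(\|v\|_{L^\infty L^2}+\|Pv\|_{L^1L^2}\big)+\lambda^{\frac3p-1}\|\operatorname{div}v\|_{L^p(I;L^2)}. \tag{2.2}$$
Summing $p$-th powers over $I$ and using (2.1) then gives
$$\lambda^{-\rho}\|S_\lambda u\|_{L^pL^q}\lesssim\lambda^{\frac\sigma p+3\eta}\mathcal N(u)+\lambda^{\frac1p-1}\|S_\lambda\operatorname{div}u\|_{L^pL^2}.$$
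Bernstein's inequality extends this to all admissible pairs. Taking $3\eta<\delta$ and summing in $\lambda$ proves the theorem.

To prove (2.2), put $\tau=|I|$ and $\lambda'=\lambda\tau$. If $\lambda'$ is bounded, Bernstein's and Hölder's inequalities suffice. Otherwise, translate and dilate space-time so that $I$ becomes $[0,1]$ and $v$ has frequency $\lambda'$. Apart from the factor $\lambda^{3\eta}\ge\lambda'^{3\eta}$, (2.2) is invariant under this scaling. Let $c'$ be the rescaled coefficient.

Take a smooth, compactly supported partition of unity $\varphi_j(x)=\varphi(x-j)$, $j\in\mathbb Z^3$. Take also cutoffs $\tilde\varphi_j(x)=\tilde\varphi(x-j)$ equal to $1$ near $\operatorname{supp}\varphi_j$. In case (A) let $T_j=c'(0,j)$. In case (B) let $T_j$ be the Taylor polynomial of $c'$ at $(0,j)$ of degree $\lceil s\rceil-1$. Set
$$c_j^0=c'(0,j)+\tilde\varphi_j\,(T_j-c'(0,j)),\qquad c_j^1=\tilde\varphi_j\,(c'-T_j).$$
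These satisfy the hypotheses of Proposition 4 at frequency $\lambda'$, uniformly in $j$:

* In case (B), $c_j^1$ and $\partial c_j^1$ are $O(\tau^s)$, and $\tau^s\le\lambda'^{-1/2}$ because $\lambda\tau^{2s+1}\le1$.
* In case (A), $\|\partial c'\|_{L^1L^\infty}\le\lambda^{-1/3}\le\lambda'^{-1/2}$. This also controls the oscillation of $c'$ on $[0,1]\times\operatorname{supp}\tilde\varphi_j$: join two points through a time slice on which $\|\partial c'(t)\|_\infty$ is at most its mean.

In both cases $c_j^0+c_j^1$ is uniformly close to $c'(0,j)$ when $\lambda'$ is large, so it stays in a compact subset of $\mathcal U$. It equals $c'$ near $\operatorname{supp}\varphi_j$. Thus Proposition 4 applies to $\varphi_jv$.

Choose $\chi_0$ so that $\tilde S=\chi_0(-i\nabla/\lambda')$ fixes $v$. Since $\|(\varphi_j(x)-\varphi_j(y))_j\|_{\ell^q}\lesssim|x-y|$, the commutators $[\varphi_j,\tilde S]v$ have $\ell^q_jL^q$ norm $O(\lambda'^{-1}\|v\|_q)$. For large $\lambda'$ they can be absorbed, and we get
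$$\|v(t)\|_q\lesssim\Big(\sum_j\|\tilde S(\varphi_jv)(t)\|_q^2\Big)^{1/2}.$$
Finite overlap and Minkowski's inequality give
$$\Big(\sum_j\mathcal N(\varphi_jv)^2\Big)^{1/2}\lesssim\|v\|_{L^\infty L^2}+\|Pv\|_{L^1L^2},\qquad\sum_j\|\operatorname{div}(\varphi_jv)\|_2^2\lesssim\|\operatorname{div}v\|_2^2+\|v\|_2^2.$$
Sum the conclusion of Proposition 4 in $\ell^2_j$ at fixed time. Then take the $L^p_t$ norm, using $\|g_j\|_{L^p\ell^2}\le\|g_j\|_{\ell^2L^p}$. This gives (2.2). ∎

## 3. Proof of Proposition 4

Put
$$h=\lambda^{-1},\qquad\theta=h^{1/2-\eta}.$$
By Bernstein's inequality we may assume that $h$ is small.

We use two published results besides the semiclassical calculus.

* **Tataru's estimate** [T2, Theorem 1.1]. Let $g^{jk}$ be bounded, Lipschitz and uniformly positive definite on $[0,1]\times\mathbb R^3$, with $\partial^2g\in L^1L^\infty$. For sharp pairs,
$$\||\nabla|^{1-\rho}\phi\|_{L^pL^q}\lesssim\|\partial\phi\|_{L^\infty L^2}+\|(\partial_t^2-g^{jk}\partial_j\partial_k)\phi\|_{L^1L^2}.$$
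* **The Christ–Kiselev lemma** [CK]. If $f\mapsto\int_0^1K(t,t')f(t')\,dt'$ is bounded from $L^2L^2$ to $L^pL^q$ and $p>2$, then so is $f\mapsto\int_0^tK(t,t')f(t')\,dt'$. The norm increases by at most a factor depending on $p$.

### 3.1. Symbols

In this section $\nabla a$ denotes the gradient of a symbol in $(x,\xi)$, and $a^W$ is its semiclassical Weyl quantization. A *weight* is a function $M(t,x,\xi;h)$ with $h^C\lesssim M\lesssim h^{-C}$ for some $C$. Write $a\in S(M)$ if
$$|\nabla^\alpha a|\le C_\alpha M\theta^{-|\alpha|}\quad\text{for all }\alpha.$$
For operators, $O(\cdot)$ refers to the norm on $L^2_x$.

Each such symbol lies in $h^{-C}S_{1/2-\eta}$, so the standard calculus [Z, Chapter 4] applies. Symbols in $S(1)$ give bounded operators. Also $a^Wd^W=(a\#d)^W$, where $a\#d$ has the Moyal expansion, and the remainder is smaller than any prescribed power of $h$ once enough terms are kept.

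The $l$-th term of that expansion is $h^l$ times a bilinear expression in $\nabla^la$ and $\nabla^ld$. Since $h\theta^{-2}=h^{2\eta}$, estimating term by term gives
$$a\#d-ad\in S(hM_1M_2)\quad\text{if }\nabla a\in S(M_1),\ \nabla d\in S(M_2). \tag{3.1}$$
For scalar $a$, with $\{a,d\}=a_\xi\cdot d_x-a_x\cdot d_\xi$, it gives
$$\tfrac ih(a\#d-d\#a)-\{a,d\}\in S(hM_1M_2)\quad\text{if }\nabla^2a\in S(M_1),\ \nabla^2d\in S(M_2). \tag{3.2}$$
No regularity of the weights is needed.

We also use a chain rule. If $V$ is bounded, $|V|\ge\theta$, $\nabla V\in S(1)$, and $f$ is smooth away from $0$ and homogeneous of degree $l$, then
$$f(V)\in S(|V|^l),\qquad\nabla(f(V))\in S(|V|^{l-1}). \tag{3.3}$$

**Lemma 5.** *Let $a\in S(M)$ be a real scalar symbol with $a\ge M$. Then $a^W\ge-C$. Moreover, each $d\in S(M)$ satisfies $d^W=(\sqrt a)^W\tilde d^W+O(1)$ for some $\tilde d\in S(M^{1/2})$.*

*Proof.* We have $a^{\pm1/2}\in S(M^{\pm1/2})$. Define real symbols by $g_0=\sqrt a$ and $g_{l+1}=g_l+(a-g_l\#g_l)/(2g_0)$. By (3.1) and induction,
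$$g_l-g_0\in S(h^{2\eta}M^{1/2}),\qquad a-g_l\#g_l\in S(h^{2\eta(l+1)}M).$$
For large $l$ this gives $a^W=(g_l^W)^2+O(1)$.

Similarly, $d-g_0\#(d/g_0)\in S(h^{2\eta}M)$. Repeating this finitely many times proves the second assertion. ∎

**Smoothing the coefficients.** Replace $u$ by $\chi_0^Wu$. Extend $c^1$ in time by reflection, and replace it by its space-time mollification at scale $\theta$. This changes $c$ by $O(\theta h^{1/2})=O(h^{1-\eta})$ in $L^1L^\infty$, and changes $\partial c$ by $O(1)$ in $L^1L^\infty$. By (2.1), the new $u$ and $P$ satisfy
$$\|u\|_{L^\infty L^2}+\|Pu\|_{L^1L^2}\lesssim h^{-\eta}\mathcal N, \tag{3.4}$$
where $\mathcal N$ is the original value of $\mathcal N(u)$.

Using the original $c^1$, define
$$m(t)=1+h^{-1/2}\theta^{-1}\int_{|t-t'|\le\theta}\|\partial c^1(t')\|_\infty\,dt'.$$
Then $1\le m\lesssim\theta^{-1}$ and $\int_0^1m\lesssim1$. The mollified $c^1$ satisfies
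$$c^1\in S(\theta),\qquad\partial c^1\in S(1)\cap S(m\theta),\qquad\partial^2c^1\in S(m).$$

Call a symbol *regular* if it has the form $a=F(c(t,x),\xi)$, where $F$ is smooth and is either compactly supported in $\xi$ or independent of $\xi$. Put $a^0=F(c^0,\xi)$. All derivatives of $a^0$ are bounded, and the chain rule gives
$$a,\ \partial_{t,x,\xi}a\in S(1),\qquad\partial^2_{t,x,\xi}a\in S(m),\qquad a-a^0\in S(\theta),\qquad\partial_{t,x,\xi}(a-a^0)\in S(m\theta). \tag{3.5}$$

Fix $\chi_1,\chi_2\in C_c^\infty(\mathbb R^3\setminus0)$, real-valued, with $\chi_{j+1}=1$ near $\operatorname{supp}\chi_j$ for $j=0,1$.

**Lemma 6.** *Let $\omega$ be a real regular symbol. Suppose that $\omega^2=g^{jk}(c)\xi_j\xi_k$ on $\operatorname{supp}\chi_1$, with $g$ smooth and positive definite. The unitary propagator $U(t,t')$ of $\partial_t+\frac ih\omega^W$ satisfies*
$$\|\chi_1^WU(t,t')f\|_{L^p_tL^q}\lesssim h^{-2/p}\|f\|_2.$$

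*Proof.* Let $\phi=\chi_1^WUf$. By (3.1) and (3.5),
$$h^2\partial_t^2\phi=-\chi_1^W\big((\omega^W)^2+ih(\partial_t\omega)^W\big)Uf=h^2g^{jk}\partial_j\partial_k\phi+O(h)f.$$
Also $\|\partial\phi\|_2\lesssim h^{-1}\|f\|_2$, and $\|\partial^2(g(c))\|_{L^1L^\infty}\lesssim\int m\lesssim1$. Apply Tataru's estimate. ∎

### 3.2. Reduction to a half-wave system

First let $\mu=I$, and let $\xi\ne0$. The symbol $A=A^j\xi_j$ acts by $A(D,B)=(-\xi\times B,\ \xi\times\varepsilon^{-1}D)$. Define
$$w=\xi\times n,\qquad\omega_o=\sqrt b\,|\xi|,\qquad\omega_e=(b|\xi|^2+\kappa|w|^2)^{1/2},\qquad k=\frac{\kappa}{\omega_o+\omega_e}.$$
Both $\omega_o^2$ and $\omega_e^2$ are positive definite quadratic forms in $\xi$. The first identity below is immediate, and the second defines $\Omega$:
$$\omega_e=\omega_o+k|w|^2,\qquad\Omega=\omega_oI+k\,w\otimes w. \tag{3.6}$$
Then $\Omega^2=b|\xi|^2I+\kappa\,w\otimes w$. If $Q$ is the orthogonal projection onto $\xi^\perp$, we have
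$$-\xi\times\varepsilon^{-1}(\xi\times B)=\Omega^2QB.$$
Put
$$L_\pm(D,B)=\xi\times\varepsilon^{-1}D\pm\Omega QB,\qquad L_0(D,B)=(\xi\cdot D,\xi\cdot B).$$
The preceding identity gives $L_\pm A=\pm\Omega L_\pm$.

The map $(L_+,L_-,L_0)$ is injective. Indeed, on its kernel $B=0$, $\varepsilon^{-1}D$ is parallel to $\xi$, and $D\perp\xi$. Hence $\langle\varepsilon^{-1}D,D\rangle=0$. So there are matrices $N_+,N_-,N_0$, smooth in $(c,\xi)$, with $\sum_jN_jL_j=I$.

For general $\mu$, put $G=\mu^{-1/2}$ and use
$$G(\xi\times Gv)=\big((\det G)G^{-1}\xi\big)\times v.$$
The substitution $(D,B,\xi,n)\mapsto(GD,GB,(\det G)G^{-1}\xi,G^{-1}n)$ reduces the symbol algebra to the case $\mu=I$. It multiplies $L_0$ only by $\det G$. We therefore obtain objects with the same properties, and the same $L_0$, for every $c\in\mathcal U$.

Now multiply $\omega_o,k,w,L_j,N_j$ by $\chi_2$, and define $\omega_e$ and $\Omega$ by (3.6). All these symbols are regular, and the identities above hold on $\operatorname{supp}\chi_1$.

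Since $u=\chi_1^Wu$, (3.1) gives $Pu=\partial_tu+\frac ih(\chi_1A)^Wu+O(1)u$. For $v_j=L_j^Wu$ it also gives
$$\Big(\partial_t\pm\frac ih\Omega^W\Big)v_\pm=L_\pm^WPu+O(1)u,\qquad u=\sum_j\chi_1^WN_j^W\chi_1^Wv_j+\chi_1^WO(h)u.$$
The kernel of $N_j^W$ is $O(h^{-3}\langle(x-y)/h\rangle^{-4})$, so $N_j^W$ is bounded on $L^q$. Also $v_0=-ih\operatorname{div}u$. Bernstein's inequality yields
$$\|u(t)\|_q\lesssim\sum_\pm\|\chi_1^Wv_\pm(t)\|_q+h^{1-3/p}\big(\|\operatorname{div}u(t)\|_2+\|u(t)\|_2\big).$$

In view of (3.4), Proposition 4 now follows from
$$\|\chi_1^Wv\|_{L^pL^q}\lesssim h^{-\frac2p-2\eta}\Big(\|v\|_{L^\infty L^2}+\big\|(\partial_t\pm\tfrac ih\Omega^W)v\big\|_{L^1L^2}\Big). \tag{3.7}$$
We treat the plus sign. For the minus sign, change the signs of $\omega_o$ and $k$.

### 3.3. Local smoothing near the optic axis

Let $K$ be any of the three matrices $0$, $k|w|^2I$, $k\,w\otimes w$. Set
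$$\mathcal L_K=\partial_t+\tfrac ih(\omega_oI+K)^W,\qquad\|v\|_K=\|v\|_{L^\infty L^2}+\|\mathcal L_Kv\|_{L^1L^2}.$$
Using only the smooth part of the coefficients, define
$$X=\partial_t+\{\omega_o^0,\cdot\},\qquad Y=h^\eta X,\qquad w_j=Y^jw^0,$$
$$V_j=(\theta,w_0,\dots,w_j),\qquad R_j=|V_j|,\qquad\Gamma_j=R_{j+1}/R_j.$$
The function $w_j$ and all its derivatives are $O(h^{j\eta})$. Thus $\theta\le R_j\lesssim1$, and (3.3) applies to $V_j$. By (3.5), $|(\theta,w)|\approx R_0$. Hence $w\in S(R_0)$ and
$$\nabla K\in S(R_0).$$
This is where the tangency of the two cones is used.

**Lemma 7.** *Suppose that $a\in S(1)$ and $\nabla a\in S(R_0^{-1})$. For any two choices $K,K'$,*
$$\mathcal L_{K'}a^W-a^W\mathcal L_K=\Big(Xa+\frac ih(K'a-aK)\Big)^W+O(m(t)).$$

*Proof.* By (3.1), $K'\#a-K'a$ and $a\#K-aK$ lie in $S(h)$. By (3.2) and (3.5), the symbol of $\frac ih[\omega_o^W,a^W]$ is $\{\omega_o,a\}$ modulo $S(hm\theta^{-2})\subset S(m)$. Finally, $\{\omega_o-\omega_o^0,a\}\in S(m)$ by (3.5). ∎

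**Lemma 8.** *For each $K$ and each $g\in S(\Gamma_0^{1/2})$,*
$$\|g^Wv\|_{L^2L^2}\lesssim h^{-\eta/2}\|v\|_K.$$

*Proof.* Fix an integer $J\ge1/(2\eta)$ and put $\iota=\eta/J$. We prove by downward induction on $j=J,\dots,0$ that every real scalar $d\in S(\Gamma_j)$ satisfies
$$\Big|\int_0^1\langle d^Wv,v\rangle\,dt\Big|\lesssim h^{-(J-j)\iota}\|v\|_K^2. \tag{3.8}$$
The case $j=0$, with $d=\bar g\#g$, proves the lemma for scalar $g$. Matrix symbols are then handled entry by entry.

Since $|w_{J+1}|\lesssim\theta$, we have $\Gamma_J\approx1$. So (3.8) holds for $j=J$.

Suppose it holds for $j+1$. Consider the real scalar symbol
$$e_j=R_j^\iota\,\frac{YR_j}{R_{j+1}}=\big(R_j^{\iota-1}V_j\big)\cdot\frac{YV_j}{R_{j+1}}.$$
The nonzero entries of $YV_j=(0,w_1,\dots,w_{j+1})$ are entries of $V_{j+1}$. Therefore (3.3) gives $e_j\in S(1)$ and $\nabla e_j\in S(R_0^{-1})$.

Differentiate $\langle e_j^Wv,v\rangle$ in time. The operator $(\omega_oI+K)^W$ is self-adjoint and $Ke_j=e_jK$, so Lemma 7 gives
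$$\Big|\int_0^1\langle(Ye_j)^Wv,v\rangle\,dt\Big|\lesssim\|v\|_K^2. \tag{3.9}$$

Using $R_jY^2R_j=|YV_j|^2-(YR_j)^2+V_j\cdot Y^2V_j$, we find $Ye_j=a_j+r_j$, where
$$a_j=\frac{R_j^{\iota-1}}{R_{j+1}}\Big(|YV_j|^2-(1-\iota)(YR_j)^2+R_j^2\Big),$$
$$r_j=\frac{R_j^\iota}{R_{j+1}}\Big(\frac{V_j\cdot Y^2V_j}{R_j}-R_j-\frac{YR_j\,YR_{j+1}}{R_{j+1}}\Big).$$
By (3.3), $YV_j$ and $YR_j$ lie in $S(R_{j+1})$, while $Y^2V_j$ and $YR_{j+1}$ lie in $S(R_{j+2})$. Moreover $|YR_j|\le|YV_j|$ and $|YV_j|^2+R_j^2\ge R_{j+1}^2$. Consequently
$$r_j\in S(\Gamma_{j+1}),\qquad a_j\in S(R_j^\iota\Gamma_j),\qquad a_j\ge\iota R_j^\iota\Gamma_j.$$
By (3.9) and the induction hypothesis,
$$\Big|\int_0^1\langle a_j^Wv,v\rangle\,dt\Big|\lesssim h^{-(J-j-1)\iota}\|v\|_K^2.$$

If $d\in S(\Gamma_j)$, then $h^\iota d\in S(R_j^\iota\Gamma_j)$ because $R_j\ge h$. For a large constant $C$, Lemma 5 applies to both symbols $Ca_j\pm h^\iota d$. It gives
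$$h^\iota|\langle d^Wv,v\rangle|\le C\langle a_j^Wv,v\rangle+C'\|v\|_2^2.$$
Integrating in time proves (3.8) for $j$. ∎

### 3.4. Proof of (3.7)

Let $K=k\,w\otimes w$, and introduce the regularized projection
$$\Pi=\frac{w\otimes w}{|w|^2+\theta^2}.$$
By (3.3), $\Pi\in S(1)$ and $\nabla\Pi\in S(R_0^{-1})$. We have the exact identities
$$\Pi K=k|w|^2\Pi,\qquad(I-\Pi)K=k\theta^2\Pi.$$
By (3.5), $Xw-h^{-\eta}w_1\in S(m\theta)$. Therefore
$$X\Pi-h^{-\eta}d\in S(m),\qquad\text{where }d=\partial_w\Pi\cdot w_1\in S(\Gamma_0).$$
By Lemma 5, $d^W=g^W\tilde d^W+O(1)$, where $g=\Gamma_0^{1/2}$ and $\tilde d$ both lie in $S(\Gamma_0^{1/2})$.

Write $v=v_e+v_o$ with $v_e=\Pi^Wv$. Apply Lemma 7 with $(a,K')=(\Pi,k|w|^2I)$ and with $(a,K')=(I-\Pi,0)$. Since $\theta^2/h=h^{-2\eta}$, we obtain
$$\Big(\partial_t+\frac ih\omega_e^W\Big)v_e=h^{-\eta}g^W\tilde d^Wv+f_e,\qquad\Big(\partial_t+\frac ih\omega_o^W\Big)v_o=-h^{-\eta}g^W\tilde d^Wv+f_o,$$
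where $\|f_e\|_{L^1L^2}+\|f_o\|_{L^1L^2}\lesssim h^{-2\eta}\|v\|_K$.

Let $U$ be either scalar propagator. In Duhamel's formula, Lemma 6 bounds the contributions of the initial data and of $f_e,f_o$ by $Ch^{-2/p-2\eta}\|v\|_K$.

Lemma 8 applies to both scalar equations. Its dual form is
$$\Big\|\int_0^1U(0,t')g^Wf(t')\,dt'\Big\|_2\lesssim h^{-\eta/2}\|f\|_{L^2L^2}.$$
Lemma 6 and the Christ–Kiselev lemma then give
$$\Big\|\chi_1^W\int_0^tU(t,t')g^Wf(t')\,dt'\Big\|_{L^pL^q}\lesssim h^{-2/p-\eta/2}\|f\|_{L^2L^2}.$$
Take $f=h^{-\eta}\tilde d^Wv$. By Lemma 8 for the matrix equation, $\|f\|_{L^2L^2}\lesssim h^{-3\eta/2}\|v\|_K$. This proves (3.7), and with it Proposition 4 and Theorem 1. ∎

## 4. Proof of Theorem 2

The notation of Section 3 is no longer in force. Write $x=(x_1,x')$, and $v^\perp=(-v_2,v_1)$ for $v\in\mathbb R^2\cong\mathbb C$.

Given a function $\nu(t)\in\mathbb R^2$ and parameters $(k,z)\in\mathbb R\times\mathbb R^2$, set
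$$H(t,k,z)=\frac k2\big(|v|^2I+\kappa\,v^\perp\otimes v^\perp\big),\qquad v=z-\nu(t).$$
This matrix will govern waves travelling close to the optic axis. With $v^2$ denoting the complex square,
$$-iH=-i\kappa_*k|v|^2I+k\Sigma(v^2), \tag{4.1}$$
where
$$\kappa_*=\frac{2+\kappa}4,\qquad\Sigma(a)=\frac{i\kappa}4\begin{pmatrix}\operatorname{Re}a&\operatorname{Im}a\\ \operatorname{Im}a&-\operatorname{Re}a\end{pmatrix}\in\mathfrak{su}(2).$$

Fix an integer $M\ge1$. A *jet* means a Taylor expansion at $(k,z)=(1,0)$ modulo terms of degree at least $M$.

### 4.1. A controllability lemma

**Lemma 9.** *Every jet of an $SU(2)$-valued function of $(k,z)$ is the jet of $V(1,k,z)$, where*
$$\partial_tV=k\Sigma\big((z-\nu(t))^2\big)V,\qquad V(0)=I,$$
*for some $\nu\in C_c^\infty((0,1);\mathbb C)$ with $\int\nu=0$.*

*Proof.* Let $\mathcal A$ be the algebra of real scalar jets. The $SU(2)$-valued jets form a connected, finite-dimensional Lie group with Lie algebra $\mathfrak g=\mathfrak{su}(2)\otimes\mathcal A$. Let $G$ be its product with $(\mathbb C,+)$.

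The pair $g(t)=(V(t),\int_0^t\nu)\in G$ solves the right-invariant equation $g'=\Lambda(\nu(t))g$, $g(0)=1$, where
$$\Lambda(\nu)=\big(k\Sigma((z-\nu)^2),\nu\big)=\Lambda(0)+\Lambda_1(\nu)+\Lambda_2(\nu^2),$$
$$\Lambda_1(a)=(-2k\Sigma(az),a),\qquad\Lambda_2(a)=(k\Sigma(a),0).$$
Let $\mathcal R_T$ be the set of endpoints $g(T)$ for $\nu\in C_c^\infty(0,T)$. It suffices to show that $\mathcal R_1=G$.

*Step 1: $\Lambda_1(\mathbb C)$ and $\Lambda_2(\mathbb C)$ generate the Lie algebra of $G$.*

Let $\mathfrak h$ be the algebra they generate, and $\mathfrak h_0$ its projection to $\mathfrak g$. Since $\kappa\neq0$, there is a basis of $\mathfrak{su}(2)$ with $[E_1,E_2]=E_3$ and its cyclic permutations, such that $\Sigma(a)$ is a fixed nonzero multiple of $(\operatorname{Re}a)E_1+(\operatorname{Im}a)E_2$. So $\mathfrak h_0$ contains $kE_1$, $kE_2$ and $k(z_1E_1+z_2E_2)$.

Repeated brackets of the first two give $k^{2j+1}E_1$ and $k^{2j+1}E_2$ for all $j\ge0$. The odd powers of $k$ span all jets in $k$, because $k$ is invertible and $k^2$ is a local coordinate at $1$. Thus $f(k)E_1,f(k)E_2\in\mathfrak h_0$ for every jet $f(k)$. In particular $E_1,E_2,E_3\in\mathfrak h_0$.

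It follows that the set $\{f\in\mathcal A:fE_i\in\mathfrak h_0\}$ does not depend on $i$. It is an algebra, since $[fE_1,\tilde fE_2]=f\tilde fE_3$. It contains all jets in $k$. It also contains $kz_1$ and $kz_2$, as one sees by bracketing the third generator with $E_2$ and $E_1$. Hence it equals $\mathcal A$, and $\mathfrak h_0=\mathfrak g$.

Now $[\mathfrak h,\mathfrak h]=[\mathfrak g,\mathfrak g]\times0=\mathfrak g\times0$. Since $\mathfrak h$ also projects onto $\mathbb C$, the claim follows.

*Step 2: $\mathcal R_T$ is dense for every $T>0$.*

Let $\mathcal C_T$ be its closure. By concatenation, $\mathcal C_T\mathcal C_{T'}\subset\mathcal C_{T+T'}$. Approximating a constant control shows that $\exp(T\Lambda(\nu))\in\mathcal C_T$ for every $\nu\in\mathbb C$.

Let $\mathcal S$ be the set of limits of sequences $g_j\in\mathcal C_{T_j}$ with $T_j\to0$. It is a closed semigroup. Also $\mathcal S\,\mathcal C_T\subset\mathcal C_T$: stop a control at time $T-T_j$, append one of duration $T_j$, and pass to the limit.

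As $L\to\infty$, $\exp(L^{-2}\Lambda(La))\to\exp\Lambda_2(a^2)$. Hence $\exp\Lambda_2(\mathbb C)\subset\mathcal S$. The Lie product formula now gives
$$\exp\big(T\Lambda(0)+T\Lambda_1(\nu)\big)=\lim_{j\to\infty}\Big(e^{-T\Lambda_2(\nu^2)/j}\,e^{T\Lambda(\nu)/j}\Big)^j\in\mathcal C_T.$$
Taking $\nu=a/T$ and $T\to0$ shows that $\exp\Lambda_1(\mathbb C)\subset\mathcal S$.

So $\mathcal S$ contains the closed subgroup generated by these one-parameter groups. By Step 1 that subgroup is $G$. Therefore $\mathcal C_T=G$.

*Step 3: $\mathcal R_T$ has interior points.*

The differential of the endpoint map, translated to the identity, is
$$\varphi\mapsto\int_0^T\operatorname{Ad}(g(t)^{-1})\,\Lambda'(\nu(t))\varphi(t)\,dt,\qquad\Lambda'(\nu)a=\Lambda_1(a)+2\Lambda_2(\nu a).$$
Its range is finite-dimensional, hence closed. So it contains $\operatorname{Ad}(g(t)^{-1})\Lambda'(\nu(t))a$ for all $0<t<T$ and $a\in\mathbb C$.

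The span of $\operatorname{Ad}(g^{-1})\Lambda'(\nu)a$ over all $g\in G$ and $\nu,a\in\mathbb C$ is an ideal containing $\Lambda_1(\mathbb C)$ and $\Lambda_2(\mathbb C)$. By Step 1 it is the whole Lie algebra. Choose a basis $\operatorname{Ad}(g_i^{-1})\Lambda'(\nu_i)a_i$, $1\le i\le d$, and times $0<t_1<\dots<t_d<T$.

By Step 2 there is a control for which each $g(t_i)$ is as close to $g_i$ as we wish. Modifying it on very short intervals, we can also arrange $\nu(t_i)=\nu_i$. At this control the differential is onto. The inverse function theorem, applied to a finite-dimensional family of controls, proves the claim.

*Step 4: conclusion.* Let $O\subset\mathcal R_{1/2}$ be open and nonempty. For any $g\in G$, the open set $gO^{-1}$ meets the dense set $\mathcal R_{1/2}$. Hence $g\in\mathcal R_{1/2}\mathcal R_{1/2}\subset\mathcal R_1$. ∎

**Corollary 10.** *There are a smooth $1$-periodic function $\nu$, a number $\alpha\in\mathbb R$, and a $\mathbb C^2$-valued polynomial $\phi(t,k,z)$ in $(k,z)$ with smooth $1$-periodic coefficients, such that $|\phi(t,1,0)|=1$ and*
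$$(\partial_t+iH-ik\alpha)\phi=O\big(|(k-1,z)|^M\big) \tag{4.2}$$
*near $(1,0)$, uniformly in $t$.*

*Proof.* Apply Lemma 9 to the jet of $\operatorname{diag}(e^{i\kappa_*k|z|^2},e^{-i\kappa_*k|z|^2})$, and extend $\nu$ periodically. Let $U(t)$ be the unitary fundamental matrix of $\partial_t+iH$, with $U(0)=I$. Put $\alpha=\kappa_*\int_0^1|\nu|^2$. By (4.1) and $\int_0^1\nu=0$,
$$U(1)=e^{-i\kappa_*k|z|^2-ik\alpha}\,V(1).$$
With $e=(1,0)^T$, it follows that $e^{ik\alpha}U(1)e$ has the same jet as $e$.

Since $U(t+1)=U(t)U(1)$, the jet of $e^{ik\alpha t}U(t)e$ is $1$-periodic in $t$. Let $\phi$ be its Taylor polynomial of degree $M-1$. The left side of (4.2) is then smooth, periodic in $t$, and has zero jet. ∎

### 4.2. Waves that do not disperse

Constants in this subsection may depend on $M$ and $\kappa$.

**Lemma 11.** *Let $N\ge1$ and $0<\theta\le r^2$, with $r>0$. Assume that $N(\theta/r+r^M)$ is sufficiently small. Suppose that $|\beta|\le\frac12\min(1,1+\kappa)$, $|\nabla\beta|\le1$, and*
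$$\beta(x)=2N\theta\,\nu'(Nx_1)\cdot x'\qquad\text{for }|x_1|\le2,\ |x'|\le1/N.$$
*Then there is a solution of $Pu=0$, $\operatorname{div}u=0$ with $\|u(0)\|_2=1$ such that*
$$\|\langle\nabla\rangle^{-\rho-\gamma}u(t)\|_q\ge c_M\,(Nr^3)^{1/p}\,(N\theta^{-2})^{-\gamma} \tag{4.3}$$
*for all $t\in[0,1]$, all sharp pairs and all $\gamma\in[0,1]$. Here $c_M>0$ depends only on $M$ and $\kappa$.*

*Proof.* The hypotheses force $r$ and $\theta$ to be small, and $N\le1/\theta$. Dilate space-time by $N$. Then $0\le t\le N$, and $\beta=2\theta\nu'(x_1)\cdot x'$ on the tube
$$\mathcal T=\{|x_1|\le2N,\ |x'|\le1\}.$$

*The approximate solution.* Put
$$y=x'/\theta,\qquad\zeta=(x_1-t)/\theta^2,\qquad\zeta_*=\zeta-\alpha t-\nu(t)\cdot y.$$
Fix a nonzero $f\in C_c^\infty$ supported in the unit ball of $\mathbb R^3$, and define
$$\Psi(t,\zeta,y)=r^{-3}\int e^{i(k\zeta_*+\ell\cdot y)}\,\phi(t,k,\ell/k)\,f\Big(\frac{(k-1,\ell)}r\Big)\,dk\,d\ell,$$
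$$Z=\big(-\theta\,\partial_\zeta^{-1}\nabla_y\cdot\Psi,\ \Psi\big).$$
Here $\partial_\zeta^{-1}$ divides the integrand by $ik$.

As a function of $(t,x)$, the field $Z$ is divergence free. So $\tilde u=(\nabla\times Z,\partial_tZ)$ satisfies $\operatorname{div}\tilde u=0$. Moreover $P\tilde u=(0,F)$, where
$$F=\big(\partial_t^2-(1+\beta)\Delta\big)Z+\nabla\beta\times(\nabla\times Z)-\kappa\big(0,\nabla_{x'}^\perp(\nabla_{x'}^\perp\cdot\Psi)\big).$$

Write $\mathcal O(A)$ for a function bounded by $C_lA\langle(r\zeta_*,ry)\rangle^{-l}$ for every $l$. Its $L^a_x$ norm is $O(A\mathcal V^{1/a})$ for $1\le a\le\infty$, where $\mathcal V=\theta^4r^{-3}$.

Integration by parts shows that $\Psi$, $\partial_\zeta^{-1}\Psi$ and their $(\zeta,y)$-derivatives are $\mathcal O(1)$. This is uniform in $t$, because $\phi$ and $\nu$ are periodic. A factor $y$, or a $t$-derivative at fixed $(\zeta,y)$, costs $r^{-1}$. A factor $\zeta$ costs $N+r^{-1}$. In particular $\tilde u=\mathcal O(\theta^{-2})$. Since $|\phi(t,1,0)|=1$ and $\|\nabla\times Z\|_2=\|\nabla Z\|_2$, Plancherel's theorem gives
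$$\|\tilde u(t)\|_2\approx\theta^{-2}\mathcal V^{1/2}. \tag{4.4}$$

*The error.* In the coordinates $(t,\zeta,y)$,
$$\partial_t^2-\Delta\ \text{ becomes }\ \partial_t^2-\theta^{-2}(2\partial_t\partial_\zeta+\Delta_y),\qquad\Delta=\theta^{-4}\partial_\zeta^2+\theta^{-2}\Delta_y.$$
On $\mathcal T$ we have $\beta=2\theta^2\nu'(t)\cdot y+O(\theta^4|\zeta||y|)$ and $\nabla\beta=O(\theta)$. Hence, on $\mathcal T$,
$$F=-\theta^{-2}(0,\mathcal P\Psi)+\mathcal O\big((\theta r)^{-1}\big), \tag{4.5}$$
where
$$\mathcal P=2\partial_t\partial_\zeta+\Delta_y+\kappa\nabla_y^\perp(\nabla_y^\perp\cdot)+2(\nu'(t)\cdot y)\partial_\zeta^2.$$
The terms placed in the remainder are the following.

| Term | Size |
|---|---|
| $\partial_t^2Z$, at fixed $(\zeta,y)$ | $\mathcal O(r^{-2})$ |
| $\theta^{-2}\beta\Delta_yZ$ | $\mathcal O(r^{-1})$ |
| replacing $\nu'(x_1)$ by $\nu'(t)$ | $\mathcal O((N+r^{-1})r^{-1})$ |
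| $\nabla\beta\times(\nabla\times Z)$ | $\mathcal O(\theta^{-1})$ |
| the rest of the first component of $F$ | $\mathcal O((\theta r)^{-1})$ |

Outside $\mathcal T$, either $|y|\ge\theta^{-1}$ or $|\zeta|\ge N\theta^{-2}$. In both cases $r|(\zeta_*,y)|\gtrsim r/\theta\ge\theta^{-1/2}$. Rapid decay therefore makes (4.5) valid there too.

For any $\mathbb C^2$-valued function $a(t)$, direct differentiation gives
$$\mathcal P\big(e^{ik(\zeta+(z-\nu(t))\cdot y)}a\big)=2ik\,e^{ik(\zeta+(z-\nu(t))\cdot y)}(\partial_t+iH)a.$$
The two terms containing $\nu'\cdot y$ cancel. Take $z=\ell/k$ and $a=e^{-ik\alpha t}\phi$. By (4.2) and Plancherel's theorem, $\|\mathcal P\Psi\|_{L^2_x}\lesssim r^M\mathcal V^{1/2}$. With (4.4) and (4.5), this yields
$$\|P\tilde u\|_{L^1([0,N];L^2)}\lesssim N(\theta/r+r^M)\,\|\tilde u(0)\|_2.$$

*The lower bound.* Let $u$ be the exact solution with $u(0)=\tilde u(0)$. It is divergence free. The medium is static, so its flow conserves energy. Duhamel's formula and the smallness assumption give
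$$\|u(t)-\tilde u(t)\|_2\le\tfrac12\|\tilde u(t)\|_2\qquad(0\le t\le N).$$

Undo the dilation and normalize so that $\|u(0)\|_2=1$. Then $|\langle u(t),\tilde u(t)\rangle|\gtrsim1$ for $0\le t\le1$. The Fourier support of $\tilde u(t)$ lies in $|\xi|\approx\lambda:=N\theta^{-2}$. Since $\frac1{q'}-\frac12=\frac1p$,
$$\|\tilde u(t)\|_{q'}\lesssim(N^{-3}\mathcal V)^{1/p}=(\lambda^2Nr^3)^{-1/p}.$$
Thus $\|\langle\nabla\rangle^{\rho+\gamma}\tilde u(t)\|_{q'}\lesssim\lambda^\gamma(Nr^3)^{-1/p}$. Hölder's inequality gives (4.3). ∎

### 4.3. A single coefficient

Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For each $M\ge7$ take $\nu$ from Corollary 10, a number $N=N_M\ge2^{M+4}$, and the point $x'_M=(2^{-M},0)$. Set
$$\beta_M(x)=2N\theta\,\nu'(Nx_1)\cdot(x'-x_M')\,\chi(N|x'-x'_M|)\,\chi(|x_1|/2),\qquad\beta=\sum_{M\ge7}\beta_M.$$
The supports are disjoint and lie in a fixed compact set. Moreover $\|\beta_M\|_{C^s}\le C_{M,s}\theta N^s$.

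*(a)* Take $r=N^{-2/M}$ and $\theta=N^{-s-3/M}$. Then
$$\theta\le r^2,\qquad N(\theta/r+r^M)\le2N^{-1/M},\qquad\|\beta_M\|_{C^s}\le C_{M,s}N^{-3/M}.$$
Choose the $N_M$ so large that three conditions hold: the smallness assumption of Lemma 11 is satisfied, $c_M\ge1/\log N_M$, and $\sum_M\|\beta_M\|_{C^s}$ is as small as desired.

After a translation, Lemma 11 applies to $\beta$ for every $M$. So the constant in (1.1) is at least
$$(\log N_M)^{-1}\,N_M^{\frac1p(1-\frac6M)-\gamma(2s+1+\frac6M)}.$$
This tends to infinity with $M$ if $\gamma<\frac1{(2s+1)p}$.

*(b)* Keep $r=N^{-2/M}$ and take $\theta=N^{-M-1}$. Choose $N_M$ as before, with $s=1$ in the third condition, and require also $\|\beta_M\|_{C^M}\le2^{-M}$. Then $\beta\in C_c^\infty$. For $\gamma=0$, the constant in (1.1) is at least $(\log N_M)^{-1}N_M^{(1-6/M)/p}$, which tends to infinity.

Taking real or imaginary parts gives real counterexamples. ∎

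## 5. Proof of Theorem 3

The system has the form $\partial_tu+A^j(u)\partial_ju=0$. Here the $A^j$ are the matrices of $P$ for $\mu=I$ and $\varepsilon^{-1}=\mathcal E'(D)$. It is symmetrized by $\operatorname{diag}(\mathcal E'(D),I)$, and it preserves $\operatorname{div}u=0$.

We use the following classical facts about symmetrizable systems ([KP], [Ta, Chapter 5]; see also [IT]).

* Data in $H^\infty$ give smooth solutions, which continue as long as $\|u\|_{L^\infty}+\|\partial u\|_{L^1L^\infty}$ stays bounded.
* With constants depending on this bound, $\|u\|_{L^\infty H^r}\lesssim_r\|u_0\|_{H^r}$ for every $r\ge0$.
* Two solutions in $C_tH^s$ with such bounds satisfy $\|u-\tilde u\|_{L^\infty L^2}\lesssim\|u_0-\tilde u_0\|_2$.

**A priori bound.** Let $u$ be a smooth solution with $\|u_0\|_{H^s}\le L$. Suppose that $\|\partial u\|_{L^1([0,T];L^\infty)}\le1$, with $T\le1$. Then $\|u\|_{L^\infty}+\|u\|_{L^\infty H^s}\lesssim_L1$. The coefficient $c=(I,b(D),\kappa(D),n(D))$ satisfies (A), with bounds depending only on $L$.

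The function $v=\langle\nabla\rangle^su$ is divergence free and satisfies
$$Pv=(\partial_jA^j)v-[\langle\nabla\rangle^s,A^j]\partial_ju.$$
The Kato–Ponce and Moser inequalities give $\|Pv(t)\|_2\lesssim_L\|\nabla u(t)\|_\infty\|u(t)\|_{H^s}$.

Since $s>13/6$, we can choose $p>2$ with
$$s-1>\frac32-\frac1p+\frac1{3p}.$$
Theorem 1 with $q=\infty$ then gives $\|\nabla u\|_{L^pL^\infty}\lesssim_L1$. By the equation, $\|\partial u\|_{L^1L^\infty}\le C(L)T^{1/2}$. For small $T=T(L)$ this improves the assumed bound. By continuity, smooth solutions exist on $[0,T(L)]$ and satisfy all these estimates.

**Rough data.** We use frequency envelopes, as in [IT]. Let $u^\lambda$ be the solution with data $S_{\le\lambda}u_0$, and put
$$a_\lambda=\sum_{\lambda'\le2\lambda}\frac{\lambda'}\lambda\,\|S_{\lambda'}u_0\|_{H^s}.$$
The map $u_0\mapsto(a_\lambda)$ is Lipschitz from $H^s$ to $\ell^2$. The estimates above give
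$$\|u^{2\lambda}-u^\lambda\|_{L^\infty L^2}\lesssim\lambda^{-s}a_\lambda,\qquad\|u^{2\lambda}\|_{L^\infty H^{s+1}}+\|u^\lambda\|_{L^\infty H^{s+1}}\lesssim\lambda a_\lambda.$$
Hence
$$\|S_{\lambda'}(u^{2\lambda}-u^\lambda)\|_{L^\infty H^s}\lesssim\min\{(\lambda'/\lambda)^s,\lambda/\lambda'\}\,a_\lambda.$$
By Schur's test, $u^\lambda$ converges in $C([0,T];H^s)$ to a solution $u$, and
$$\|u-u^\lambda\|_{L^\infty H^s}^2\lesssim\sum_{\lambda'\ge\lambda}a_{\lambda'}^2.$$

The $L^2L^\infty$ bound on the gradient passes to the limit. Uniqueness follows from the $L^2$ difference estimate.

For fixed $\lambda$, the map $u_0\mapsto u^\lambda$ is continuous into $C([0,T];H^s)$, by interpolating the difference estimate with the $H^{s+1}$ bound. The convergence $u^\lambda\to u$ is uniform on compact sets of data. Hence $u_0\mapsto u$ is continuous. ∎
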